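\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\title{On the asymptotic non-existence of extended perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended perfect codes attain the sphere-packing bound for even distance. We prove that in the Hamming graphs $H(n,3)$ and $H(n,4)$ this bound cannot be attained even asymptotically: for every fixed even distance at least $4$, all long codes, linear or not, miss it by a constant factor. For ternary codes the factor is less than $0.873$. The same conclusion holds for distance $4$ in Doob graphs, and for distance $2t+2$ over every alphabet of size $q\ge3$ if $t>q(q-3)$.
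\end{abstract}

\section{Introduction}

A code is a nonempty set of vertices of a graph. It is $t$-perfect if the balls of radius $t$ around its words partition the vertex set. Let $A_q(n,d)$ be the largest size of a code with distance at least $d$ in the Hamming graph $H(n,q)$. Deleting one coordinate and packing balls gives
\begin{equation}\label{e:sp}
A_q(n,2t+2)\le q^{n-1}\Big/\sum_{i=0}^t\binom{n-1}{i}(q-1)^i .
\end{equation}
The codes attaining \eqref{e:sp} are the extended $t$-perfect codes. The Doob graph $D(m,n)$ has the same intersection array as $H(N,4)$, where $N=2m+n$, and an extended $1$-perfect code in it has $4^{N-1}/(3N-2)$ words.

Bespalov \cite{Bes} proved that there are no extended $1$-perfect codes in $H(n,q)$ for $q=3,4$ and $n>q+2$, nor in Doob graphs with $N>6$. Vorob'ev \cite{Vor} then determined all parameters of such codes for prime powers $q$. Both proofs rest on divisibility. They exclude equality in \eqref{e:sp}, but allow codes whose size is arbitrarily close to it in ratio. So they leave open whether a check symbol can raise the distance from $3$ to $4$ at almost no cost, as it does in the binary case. To measure this, put
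\[
\beta_q(t)=\limsup_{n\to\infty}\ \binom nt(q-1)^t\,\frac{A_q(n,2t+2)}{q^{n-1}}\ \le 1 .
\]

The extended Hamming codes and the Preparata codes give $\beta_2(1)=\beta_2(2)=1$, see \cite{MS}. For distance $3$ and every prime power $q$, Kabatyanskii and Panchenko \cite{KP} showed that the sphere-packing bound is approached as $n\to\infty$, although it is rarely attained.

For $q\ge3$ and even distance, asymptotic improvements of \eqref{e:sp} are known for linear codes. At distance $4$ they follow from bounds on caps \cite{Mes,EG}; for distance $6$ see \cite{HTT}. The cap bounds do not carry over to unrestricted codes. Indeed, Yekhanin \cite{Yek} recently constructed nonlinear codes with distance $4$ that are within a factor $e^{O(\sqrt{\log n})}$ of \eqref{e:sp}, and so are larger than all linear ones. For unrestricted codes, semidefinite programming improves \eqref{e:sp} at particular small lengths \cite{GST}. We are not aware of an earlier proof that $\beta_q(t)<1$ for any $q$ and $t$.

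In this paper we prove that $\beta_q(t)<1$ for $q=3,4$ and all $t$, and for all $q\ge3$ when $t>q(q-3)$. We also prove the analogous statement for distance $4$ in Doob graphs (Theorem~\ref{t:main}). Thus, in all the graphs considered in \cite{Bes}, long extended perfect codes fail to exist for a geometric reason that also excludes their approximations.

This falls short of a complete answer. The case $q\ge5$, $t\le q(q-3)$ remains open, and with it the existence of extended $1$-perfect codes over alphabets whose size is not a prime power. We also do not decide whether $\beta_q(t)=0$ for $q\ge3$.

The proofs compare two views of the set $L$ of vertices at distance $t$ from the code. For a nearly extremal code, almost every line contains exactly one vertex of $L$, and a random vertex of $L$ sees a typical part of this structure. But every vertex of $L$ is also close to a codeword, where the structure is forced to be atypical. The idea of combining a spectral inequality with constraints on the neighbourhood of a codeword goes back to \cite{Del,Best}, and Proposition~\ref{p:large} is related to the constraints on triples in \cite{GST}. The improper cubes of Section~\ref{s:four} are modelled on the improper Latin squares of \cite{JM}.

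The paper is organized as follows. Section~\ref{s:prelim} contains definitions and simple counts. In Section~\ref{s:nec} we obtain a necessary condition for the existence of a code of given size. In Section~\ref{s:three} we apply it to ternary codes and to codes with large distance. Section~\ref{s:four} treats quaternary codes and Doob graphs, and ends with the summary of results.

\section{Preliminaries}\label{s:prelim}

The vertex set of $H(n,q)$ is $\Z_q^n$, and two words are adjacent if they differ in exactly one coordinate. An \emph{$r$-face} is given by an ordered tuple of $r$ distinct free coordinates and by the values of all other coordinates. A \emph{line} is a $1$-face; its free coordinate is its \emph{direction}.

The Shrikhande graph $Sh$ is the Cayley graph of $\Z_4^2$ with connecting set $\{\pm10,\pm01,\pm11\}$. The graph $D(m,n)$ is the Cartesian product of $m$ copies of $Sh$ and $n$ copies of $K_4$. We have $D(0,n)=H(n,4)$.

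When we work in Hamming graphs, $q\ge3$ and $t\ge1$ are fixed and $n\to\infty$. The constants in $O(\cdot)$ do not depend on $n$ or on the code. Let $C$ be a code with distance at least $2t+2$, and let $L$ be the set of vertices at distance exactly $t$ from $C$. Every $y\in L$ is at distance $t$ from a unique codeword $c(y)$. Put
\[
\rho=\frac{|L|}{q^n}=\binom nt(q-1)^t\frac{|C|}{q^n}.
\]
So $\beta_q(t)$ is the upper limit of the largest possible value of $q\rho$. A line is \emph{special} if it contains at least two vertices of $L$.

\begin{lemma}\label{l:lines}
Every $y\in L$ lies on exactly $t$ special lines, and every special line contains $q-1$ vertices of $L$. The proportion of lines containing exactly one vertex of $L$ is $q\rho(1-t/n)$. In particular, $\rho\le 1/q+O(1/n)$.
\end{lemma}
\begin{proof}
If $y,y'\in L$ are adjacent, then $d(c(y),c(y'))\le 2t+1$, so $c(y)=c(y')$. Hence $y$ and $y'$ differ in a coordinate in which both differ from $c(y)$. Conversely, each of the $t$ lines through $y$ in such a direction contains $q-1$ vertices of $L$. So exactly $(n-t)|L|$ of the $nq^{n-1}$ lines contain one vertex of $L$.
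\end{proof}

Unless stated otherwise, random choices are uniform and independent. Let $p_j$ be the probability that $c+u\in L$, where $c$ is a random codeword and $u$ is a random word of weight $j$. Let $g$ be the characteristic function of $L$, let $M$ be the adjacency matrix of $H(n,q)$ divided by $n(q-1)$, and put
\[
a_r=(M^rg,g)/|L| .
\]

\begin{lemma}\label{l:walk}
Let $r\ge0$ be fixed.
\begin{enumerate}
\item We have $p_{t+r}=a_r+O(1/n)$.
\item Choose at random a codeword $c$, a word $u$ of weight $t+r$, and a coordinate $i$ outside the support of $u$. The line through $c+u$ in direction $i$ is special with probability $O(1/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start at a random $y\in L$, make $r$ steps of the simple random walk, and then choose a random coordinate $i$. With probability $1-O(1/n)$, the $r+1$ coordinates used are distinct and lie outside the support of $y-c(y)$. Conditional on this, the endpoint and $i$ are distributed as $c+u$ and $i$ in the statement.

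The walk ends in $L$ with probability $a_r$, which proves 1). Since $M$ is doubly stochastic, each vertex is the endpoint with probability at most $1/|L|$. By Lemma~\ref{l:lines} there are $t|L|/(q-1)$ special lines, each with $q$ vertices. So the final line is special with probability at most $qt/((q-1)n)$, which proves 2).
\end{proof}

For fixed $r$, the \emph{random $r$-face at the code} is obtained as follows. Take $z=c+u$, where $c$ is a random codeword and $u$ is a random word of weight $t-1$. Then take a random tuple of $r$ distinct coordinates outside the support of $u$. We identify the face through $z$ with these free coordinates with $\Z_q^r$, so that $z$ becomes $0$. In this face $0\notin L$, and all vertices of weight $1$ belong to $L$. By Lemma~\ref{l:walk}, with probability $1-O(1/n)$ no line of the face that misses $0$ is special.

\section{A necessary condition for the existence of large codes}\label{s:nec}

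\begin{theorem}\label{t:nec}
Let $\kappa>3/(q-1)$ be fixed, and put $x=\rho/(1-\rho)$. Then
\[
\kappa\,p_{t+2}+p_{t+3}\ \ge\ x(\kappa+1-x)-O(1/n).
\]
\end{theorem}
\begin{proof}
The eigenvalues $\lambda$ of $M$ lie in $[-1/(q-1),1]$. Let $g_\lambda$ be the projection of $g$ on the corresponding eigenspace, and put $\mu_\lambda=(g_\lambda,g_\lambda)/|L|$. Then
\[
a_r=\sum_\lambda\mu_\lambda\lambda^r,\qquad a_0=1,\qquad \mu_1=\rho .
\]
By Lemma~\ref{l:lines}, $a_1=t(q-2)/(n(q-1))=O(1/n)$ and $x\le1/(q-1)+O(1/n)$. So for large $n$ we have $\kappa-2x\ge1/(q-1)$, and the polynomial
\[
F(\lambda)=(\lambda+x)^2(\lambda+\kappa-2x)
\]
is non-negative at all eigenvalues. Therefore
\[
a_3+\kappa a_2+x^2(\kappa-2x)+O(1/n)=\sum_\lambda\mu_\lambda F(\lambda)\ge\rho F(1)=x(1+x)(1+\kappa-2x).
\]
This gives $\kappa a_2+a_3\ge x(\kappa+1-x)-O(1/n)$. It remains to apply Lemma~\ref{l:walk}.
\end{proof}

For $\kappa\ge1$ the function $x(\kappa+1-x)$ increases on $[0,1]$. So an upper bound on $\kappa p_{t+2}+p_{t+3}$ gives an upper bound on $q\rho=qx/(1+x)$.

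\section{Ternary codes and codes with large distance}\label{s:three}

For $s=1,\dots,4$, let $\pi_s$ be the map from the binary $4$-cube to the binary $3$-cube that deletes coordinate $s$.

\begin{lemma}\label{l:17}
Let $W$ be an independent set in the binary $4$-cube, and let $I_1,\dots,I_4$ be independent sets in the binary $3$-cube with $I_s\cap\pi_s(W)=\emptyset$. Then
\[
|I_1|+|I_2|+|I_3|+|I_4|+|W|\le17 .
\]
\end{lemma}
\begin{proof}
Each $\pi_s$ is injective on $W$, so $|I_s|\le8-|W|$. If $|W|\ge5$, the sum is at most $32-3|W|\le17$. Assume $|W|\le4$.

We have $|I_s|\le4$, with equality only if $I_s$ is a parity class of the $3$-cube. In that case the form $\ell_s(w)=\sum_{i\ne s}w_i \bmod 2$ is constant on $W$. Let $e$ be the number of $s$ with $|I_s|=4$. The sum is at most $12+e+|W|$. The forms $\ell_1,\dots,\ell_4$ are linearly independent, so $|W|\le2^{4-e}$. This proves the claim unless $e=2$ and $|W|=4$.

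In the remaining case, after permuting coordinates and translating, $\ell_1=\ell_2=0$ on $W$, so $W=\{0000,1110,1101,0011\}$. The complement of $\pi_3(W)$ is $\{100,101,010,011\}$, which is covered by two edges. Hence $|I_3|\le2$, and the sum is at most $4+4+2+3+4=17$.
\end{proof}

\begin{proposition}\label{p:three}
For every $t\ge1$ we have $\beta_3(t)\le(41-4\sqrt{19})/27$.
\end{proposition}
\begin{proof}
Take the random $4$-face at the code. Let $W$ be the set of vertices of $L$ of weight $4$ in this face. Let $I_s$ be the set of vertices of $L$ in the face whose only zero coordinate is $s$. We view these sets as subsets of the binary cubes $\{1,2\}^4$ and $\{1,2\}^3$. The expectation of $|W|$ is $16p_{t+3}$, and that of $|I_s|$ is $8p_{t+2}$.

If no line missing $0$ is special, the sets satisfy the hypotheses of Lemma~\ref{l:17}. Hence
\[
2p_{t+2}+p_{t+3}\le17/16+O(1/n).
\]
Theorem~\ref{t:nec} with $\kappa=2$ gives $x(3-x)\le17/16+O(1/n)$, so $x\le(6-\sqrt{19})/4+O(1/n)$. Substituting this into $3\rho=3x/(1+x)$ gives the result.
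\end{proof}

\begin{proposition}\label{p:large}
Let $q\ge3$, $t\ge1$, and $\kappa=(q-1)(t+3)/(q+t+1)$. Let $\xi$ be the smaller root of $\xi^2-(\kappa+1)\xi+1=0$. Then
\[
\beta_q(t)\le\frac{q\xi}{1+\xi}.
\]
The right-hand side is less than $1$ if $t>q(q-3)$.
\end{proposition}
\begin{proof}
Put $r=t+3$ and $p=p_{t+2}$. Choose a random codeword $c$ and a random word $u$ of weight $r$, and number the positions in the support of $u$ by $1,\dots,r$ at random. Let $u^{(s)}$ be $u$ with position $s$ replaced by zero. Let $E_s$ be the event $c+u^{(s)}\in L$, and let $X$ be the number of events $E_s$ that occur. Then $\mathrm E X=rp$.

Condition on everything except the symbols in positions $1$ and $2$. Then $E_1$ depends only on the second symbol and $E_2$ only on the first, so they are independent. The $q-1$ possible values of $c+u^{(2)}$ lie on one line. Unless this line is special, $E_2$ has conditional probability at most $1/(q-1)$. By Lemma~\ref{l:walk},
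\[
\Pr(E_1\cap E_2)\le \frac{p}{q-1}+O(1/n).
\]
The same holds for all pairs of events. Thus $\mathrm E X^2\le rpb+O(1/n)$, where $b=1+(r-1)/(q-1)$. The indicator of $X>0$ is at least $2X/b-X^2/b^2$, so
\[
\Pr(X>0)\ge rp/b-O(1/n)=\kappa p-O(1/n).
\]
If $c+u\in L$ and $E_s$ occurs, then the line through $c+u$ and $c+u^{(s)}$ is special. Using Lemma~\ref{l:walk} again, we obtain
\[
\kappa p_{t+2}+p_{t+3}\le1+O(1/n).
\]

We have $\kappa\ge4(q-1)/(q+2)$, which exceeds both $1$ and $3/(q-1)$. So Theorem~\ref{t:nec} applies and gives $x(\kappa+1-x)\le1+O(1/n)$. Hence $x\le\xi+o(1)$, and the bound follows.

The bound is less than $1$ exactly when $\xi<1/(q-1)$, that is, when $\kappa+1>(q-1)+1/(q-1)$. This inequality simplifies to $t+3>q^2-3q+3$.
\end{proof}

\section{Quaternary codes and codes in Doob graphs}\label{s:four}

Call a set $P\subset\Z_q^r$ an \emph{improper cube} if $0\notin P$, all vertices of weight $1$ belong to $P$, and every line missing $0$ contains exactly one vertex of $P$. As we show below, a nearly extremal code produces improper cubes of any fixed dimension. By Lemma~\ref{l:17} there is no ternary improper cube of dimension $4$, since it would give the sum $16+4$.

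\begin{remark}
For $q=4$ improper cubes exist in all dimensions. Identify the alphabet with $\Z_2^2$ and start from the words with zero sum. In each of the three boxes $\{0,a\}^r$, $a\ne0$, replace the words of even weight by those of odd weight. A line missing $0$ meets at most one of these boxes, so the result is an improper cube. Thus a single face gives no contradiction for $q=4$, and we shall compare the faces at the code with typical faces.
\end{remark}

Let $P\subset\Z_4^5$ be an improper cube. For each nonzero $v\in\Z_4^3$, the set $\{(a,b):(a,b,v)\in P\}$ is the graph of a permutation $\sigma_v$ of $\Z_4$. Call a line of $\Z_4^3$ missing $0$ \emph{mixed} if its four permutations do not all have the same parity.

\begin{lemma}\label{l:mixed}
\begin{enumerate}
\item Every line of $\Z_4^3$ that misses $0$ and contains a vertex of weight $1$ is mixed.
\item Some line of $\Z_4^3$ missing $0$ is not mixed.
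\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the normal subgroup of order $4$ in $S_4$. An even permutation of four symbols either belongs to $V$ or is a $3$-cycle, and a $3$-cycle has a fixed point.

The four permutations on a line missing $0$ disagree with each other everywhere. So any two of them with the same parity lie in the same coset of $V$. If three of them have the same parity, the fourth must be the remaining element of their coset. Hence such a line has $0$, $2$ or $4$ permutations of a given parity.

The three permutations on a coordinate axis fix $0$ and disagree elsewhere, so any two of them differ by a $3$-cycle. They have the same parity and lie in three different cosets of $V$.

Call a nonzero $v$ \emph{even} if $\sigma_v$ has the same parity as $\sigma_{(1,0,0)}$. The \emph{type} of an even vertex $v$ is the coset $\sigma_vV$. There are three types, and even vertices on a line missing $0$ have the same type.

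1) Consider the plane of vertices $(i,j,0)$. The vertices $(i,0,0)$, $i\ne0$, are even and have different types. If $i,j\ne0$ and $(i,j,0)$ is even, it has the type of $(i,0,0)$. So for each $j\ne0$, at most one vertex $(i,j,0)$ with $i\ne0$ is even. On the other hand, for each $i\ne0$ the line $(i,*,0)$ contains the even vertex $(i,0,0)$, and hence another even vertex.

It follows that the even vertices of weight $2$ in this plane define a bijection between the nonzero values of $i$ and $j$. Each line $(i,*,0)$, $i\ne0$, has exactly two even vertices. The line $(*,j,0)$, $j\ne0$, cannot have just one, so $(0,j,0)$ is even and this line has exactly two as well. The same argument applies to the plane $(*,0,*)$, and then to $(0,*,*)$. This proves 1).

2) Rename the nonzero symbols in each of the three coordinates so that a vertex of weight $1$ with symbol $i$ has type $i$. By the argument above, a vertex of weight $2$ is even if and only if its two nonzero symbols are equal.

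Suppose that all lines missing $0$ are mixed. Fix $i\ne0$ and consider a plane on which one coordinate equals $i$. It is a $4\times4$ array with two even cells in every row and every column. The cells $(0,0)$, $(i,0)$, $(0,i)$ are even. There are two cases.

If $(i,i,i)$ is even, then a cell is even exactly when its row and column indices are both in $\{0,i\}$ or both outside $\{0,i\}$.

If $(i,i,i)$ is not even, view the even cells as the edges of a $2$-regular bipartite graph on the rows and columns. The cycle through the cell $(0,0)$ is longer than $4$, so it has length $8$. Hence all even cells of the plane have type $i$.

The second case cannot occur for two different symbols $i$ and $j$, because the even vertices of the line $(i,j,*)$ would have both type $i$ and type $j$. So the first case occurs for two different symbols $i$ and $j$. Then $(i,j,j)$ is even, as we see in the plane $(i,*,*)$, and it is not even, as we see in the plane $(*,j,*)$. This contradiction proves 2).
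\end{proof}

\begin{proposition}\label{p:four}
For every $t\ge1$ we have $\beta_4(t)<1$.
\end{proposition}
\begin{proof}
Suppose that $4\rho\to1$ along a sequence of codes with $n\to\infty$. Call a face \emph{Latin} if each of its lines contains exactly one vertex of $L$. By Lemma~\ref{l:lines}, for fixed $r$ almost all $r$-faces are Latin, that is, all but a proportion $o(1)$.

Choose a random $y\in L$ and a random tuple of $r$ distinct coordinates. The probability of obtaining a given face $\Phi$ is $|L\cap\Phi|/(4^r\rho)$ times its uniform probability. For a Latin face this factor is $1/(4\rho)=1+o(1)$. Thus:
\begin{itemize}
\item[$(*)$] the random $r$-face through a random vertex of $L$ is within total variation distance $o(1)$ of a uniformly random $r$-face.
\end{itemize}

Now take the random $5$-face at the code, with coordinates $x_1,\dots,x_5$, and let $P$ be its intersection with $L$. For fixed $s$ and random $a\ne0$, the vertex of weight $1$ with $x_s=a$ is uniformly distributed on $L$. The other four free coordinates form a random tuple, subject only to avoiding $t$ coordinates, which changes probabilities by $O(1/n)$. By $(*)$, any property of almost all $4$-faces therefore holds, with probability $1-o(1)$, for all fifteen faces $x_s=a$, $a\ne0$. Every line missing $0$ lies in one of these faces. So $P$ is an improper cube with probability $1-o(1)$.

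A Latin $3$-face defines four permutations, one for each value of its third free coordinate. Call it mixed if they do not all have the same parity. By Lemma~\ref{l:mixed}(1), with probability $1-o(1)$ the face $\{(*,*,a,*,0)\}$ is mixed. It passes through the random vertex $(0,0,a,0,0)$ of $L$. By $(*)$, almost all $3$-faces of $H(n,4)$ are mixed.

It follows that almost all $4$-faces contain only mixed $3$-faces. Hence, with probability $1-o(1)$, the same is true for all fifteen faces $x_s=a$. Then $P$ is an improper cube for which all lines of $\Z_4^3$ missing $0$ are mixed. This contradicts Lemma~\ref{l:mixed}(2).
\end{proof}

We turn to Doob graphs with $m\ge1$. The following description is known, see \cite{KB}.

\begin{lemma}\label{l:sh}
An independent set in $Sh$ has at most $4$ vertices. Those with $4$ vertices are the cosets of the subgroups $\langle02,20\rangle$, $\langle21\rangle$, $\langle12\rangle$, $\langle13\rangle$.
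\end{lemma}
\begin{proof}
We may assume that the set contains $00$. The other non-neighbours of $00$ are the pairwise non-adjacent vertices $02,20,22$ and the two triangles $\{12,13,23\}$, $\{32,31,21\}$. The only non-neighbours of $02$, $20$, $22$ in these triangles are $\{21,23\}$, $\{12,32\}$, $\{13,31\}$, respectively. The claim follows.
\end{proof}

The \emph{type} of such a coset is its subgroup. We call the coset \emph{linear} if the subgroup is $\langle02,20\rangle$, and \emph{cyclic} otherwise. Two different cyclic subgroups in the list together generate $\Z_4^2$. So disjoint cyclic cosets have the same type.

Write $D(m,n)=Sh\times\Gamma$. Here $\Gamma=D(m-1,n)$ is a Cayley graph of an abelian group with $4^{N-2}$ elements, and its degree is $k=3(N-2)$. Its connecting set $\Sigma$ is the disjoint union of the connecting sets $\Sigma_F$ of its factors $F$. Each $\Sigma_F$ induces a hexagon if $F=Sh$, and a triangle if $F=K_4$. Every edge of $\Gamma$ lies in exactly two triangles.

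Let $C$ be a code with distance at least $4$ in $D(m,n)$. For a vertex $v$ of $\Gamma$, put
\[
S_v=\{x\in\Z_4^2:\ (x,c)\in C\text{ for some neighbour $c$ of $v$}\}.
\]
The code distance gives two facts.
\begin{itemize}
\item[(a)] Each $x\in S_v$ comes from a unique codeword, and $S_v$ is independent. So $\sum_v|S_v|=k|C|$ and $|S_v|\le4$.
\item[(b)] If $v,v'$ are adjacent and $x\in S_v\cap S_{v'}$, then $(x,c)\in C$ for a common neighbour $c$ of $v$ and $v'$.
\end{itemize}

\begin{lemma}\label{l:hex}
Let $(x,c)\in C$, let $F$ be a factor of $\Gamma$, and suppose that $|S_{c+u}|=4$ for all $u\in\Sigma_F$. Then at most a third of these sets are linear. Moreover, $\Sigma_F$ contains $|\Sigma_F|/3$ disjoint edges $uu'$ such that $S_{c+u}$ and $S_{c+u'}$ are cyclic of different types.
\end{lemma}
\begin{proof}
All these sets contain $x$. Let $u,u'\in\Sigma_F$ be adjacent, and let $b\ne c$ be the second common neighbour of $c+u$ and $c+u'$. At most one codeword projects to $b$, and only $(x,c)$ projects to $c$, because $Sh$ has diameter $2$. By (b), $S_{c+u}$ and $S_{c+u'}$ have at most two common vertices, so their types differ. If $S_{c+u}$ is cyclic and $S_{c+u'}$ is linear, they both contain $x+h$, where $h$ is the element of order $2$ in the cyclic subgroup. In that case $(x+h,b)\in C$.

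If $F=K_4$, then $b$ is adjacent to $c$, and this would contradict the code distance. So all three sets are cyclic.

If $F=Sh$, then $b=c+u+u'$. Suppose that $S_{c+u}$ is cyclic and both neighbours $u',u''$ of $u$ in the hexagon give linear sets. Then $(x+h,c+u+u')$ and $(x+h,c+u+u'')$ are different codewords at distance at most $2$, which is impossible. So two linear sets can occur only at opposite vertices of the hexagon. There are at most two of them, and the remaining vertices contain two disjoint edges.
\end{proof}

\begin{proposition}\label{p:doob}
There is $\varepsilon>0$ such that, for $m\ge1$ and large $N=2m+n$, every code with distance at least $4$ in $D(m,n)$ has at most $(1-\varepsilon)4^{N-1}/(3N)$ words.
\end{proposition}
\begin{proof}
Put $\beta=k|C|/4^{N-1}$. By (a), $\beta\le1$. Suppose that $\beta\to1$ along a sequence of codes with $N\to\infty$. Then $|S_v|=4$ for almost all $v$. The neighbourhood of a vertex of $\Gamma$ contains $k$ edges. So by (b), at most $k|C|$ of the $4^{N-2}k/2$ edges $vv'$ have $S_v\cap S_{v'}\ne\emptyset$. This is a proportion $O(1/N)$.

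Choose at random a codeword $(x,c)$ and two elements $s,s'\in\Sigma$. The vertex $c+s$ equals $v$ with probability $|S_v|/(k|C|)$, so its distribution is within $o(1)$ of the uniform one. The same then holds for $c+s'$ and $c+s+s'$. In particular,
\begin{equation}\label{e:stat}
\Pr(S_{c+s+s'}\text{ is linear})=\Pr(S_{c+s}\text{ is linear})+o(1).
\end{equation}
The edge joining $c+s$ to $c+s+s'$ is also nearly uniform. So is the edge joining $c+s'+s$ to $c+s'+s^*$, where $s^*$ is a random neighbour of $s$ in $\Sigma$: it is opposite to $c+s'$ in a random triangle at this vertex.

Let $F$ and $F'$ be the factors to which $s$ and $s'$ belong. Each factor has at most six generators. Hence, with probability $1-o(1)$, we have $F\ne F'$ and the following holds for all $u\in\Sigma_F$ and $w\in\Sigma_{F'}$:
\begin{itemize}
\item the sets $S_{c+u}$, $S_{c+w}$, $S_{c+u+w}$ have size $4$;
\item $S_{c+u+w}$ is disjoint from $S_{c+u}$ and $S_{c+w}$, and from $S_{c+u'+w}$ and $S_{c+u+w'}$ whenever $u'\in\Sigma_F$ is adjacent to $u$ and $w'\in\Sigma_{F'}$ is adjacent to $w$.
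\end{itemize}
Fix a codeword and factors $F,F'$ with these properties. Let $uu'$ be one of the edges given by Lemma~\ref{l:hex}, and let $w\in\Sigma_{F'}$. In the sequence
\[
S_{c+u},\quad S_{c+u+w},\quad S_{c+u'+w},\quad S_{c+u'}
\]
consecutive sets are disjoint, and the two ends are cyclic of different types. So one of the middle sets is linear.

Thus for at least a third of all pairs $(u,w)$, the set $S_{c+u}$ is cyclic and $S_{c+u+w}$ is linear. Exchanging $F$ and $F'$, we also see that for every $u$ the set $S_{c+u+w}$ is linear for at least a third of all $w$. Let $\alpha$ be the proportion of linear sets among the $S_{c+u}$. By Lemma~\ref{l:hex}, $\alpha\le1/3$. So the proportion of linear sets among the $S_{c+u+w}$ is at least
\[
\frac13+\frac\alpha3\ \ge\ \alpha+\frac19 .
\]
Given the codeword and $F,F'$, the pair $(s,s')$ is uniform on $\Sigma_F\times\Sigma_{F'}$. Averaging the last inequality contradicts \eqref{e:stat}.
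\end{proof}

Propositions~\ref{p:three}--\ref{p:doob} give the main result.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For every $t\ge1$ we have $\beta_3(t)\le(41-4\sqrt{19})/27<0.873$. In particular, $A_3(n,4)\le0.873\cdot3^n/(6n)$ for all large $n$.
\item For every $t\ge1$ we have $\beta_4(t)<1$.
\item For every $q\ge3$ and every $t>q(q-3)$ we have $\beta_q(t)<1$.
\item There is $\varepsilon>0$ such that, for all $m,n\ge0$ with $N=2m+n$ large, every code with distance at least $4$ in $D(m,n)$ has at most $(1-\varepsilon)4^{N-1}/(3N)$ words.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that a subcode of a sufficiently long ternary $1$-perfect code can be extended by one coordinate to a code with distance $4$. Then it contains less than $87.3\%$ of the codewords. The same holds for quaternary $1$-perfect codes with some constant less than $100\%$.
\end{corollary}

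\end{document}
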